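\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,paralist}

\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\HH}{\mathbf H}
\newcommand{\HZ}{\mathbf H_Z}
\newcommand{\SD}{\operatorname{SD}}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
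\newtheorem{question}{Question}[section]

\begin{document}

\title{Sums of proper divisors: preimages of sparse sets\\ beyond the square root}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $s(n)$ be the sum of the proper divisors of $n$. Erd\H os, Granville, Pomerance and Spiro conjectured that $s^{-1}(\cA)$ has density zero whenever $\cA$ has density zero. Without assumptions on the structure of $\cA$, this was known for sets with at most $x^{1/2+o(1)}$ elements up to $x$. We prove it for all sets with $O(x^\theta)$ elements up to $x$, where $\theta<0.5969\dots$. The threshold is the reciprocal of the exponent of Katz and Tao in the arithmetic Kakeya problem. The proof attaches a line to each integer and combines an entropy inequality for these lines with arithmetic progressions of primes. It applies equally to $n-\varphi(n)$ and to related functions. The full conjecture remains open.
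\end{abstract}
\blfootnote{\emph{MSC 2020 classification:} 11A25, 11B30, 11N64.}

\section{Introduction and main results}

To each $n\in\N=\{1,2,\dots\}$ one associates its \emph{sum of proper divisors}
\begin{equation*}
s(n):=\sigma(n)-n=\sum_{d\mid n,\ d<n}d\ ,
\end{equation*}
and to each set $\cA$ of integers its \emph{preimage}
\begin{equation*}
s^{-1}(\cA):=\{n\in\N: s(n)\in\cA\}\ .
\end{equation*}
In 1990, Erd\H os, Granville, Pomerance and Spiro \cite{EGPS} conjectured that $s^{-1}(\cA)$ has asymptotic density zero whenever $\cA$ does. They showed that this would control aliquot sequences: for each fixed $k$, almost all $n$ with $s(n)<n$ would keep decreasing under $k$ iterations of $s$. The conjecture has been verified for several particular sets, among them the primes \cite{Pollack14}, the palindromes \cite{Pollack15}, the sums of two squares \cite{Troupe} and the integers with missing digits \cite{BCDDT}. For arbitrary sets, the best result so far is due to Pollack, Pomerance and Thompson \cite{PPT}, who built on work of Booker \cite{Booker}. It covers sets with at most $x^{1/2+o(1)}$ elements up to $x$. See \cite{BDDPT} for a recent account.

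Here we raise the exponent $1/2$ to any number below $0.5969\dots$. We do not prove the conjecture for all sets of density zero. The argument of \cite{PPT} bounds the fibres of $s$ one at a time, whereas ours compares different fibres. Its starting point is the identity
\begin{equation}\label{eq:identity}
s(cm)=\sigma(c)\cdot\Bigl(\sigma(m)-\frac{c}{\sigma(c)}\,m\Bigr)\qquad(\gcd(c,m)=1)\ .
\end{equation}
Up to the factor $\sigma(c)$, the numbers $s(cm)$ are thus values of the affine function $r\mapsto\sigma(m)-rm$, and different $m$ give lines with different directions. If a small set has a large preimage, these lines must overlap heavily, as they do in a Kakeya set.

The statements below use the following notation.
\begin{itemize}
\item $f:\N\to\Z$ is a fixed multiplicative function, and there are integers $u$ and $v\neq0$ such that
\begin{equation}\label{eq:f}
f(p)=up+v\quad\text{for all primes }p\ .
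\end{equation}
The main examples are $\sigma$ and Euler's function $\varphi$. If $f(c)\neq0$, we put $\rho(c):=c/f(c)$.
\item $\alpha=1.67513\dots$ is the largest root of $\alpha^3-4\alpha+2=0$, so that $1/\alpha=0.59696\dots$.
\item For sets of numbers, $RR':=\{rr':r\in R,\ r'\in R'\}$. For $\cN\subseteq\N$ and finite $\cC\subset\N$,
\begin{equation*}
\cN/\cC:=\{m\in\N:\ \gcd(c,m)=1\text{ and }cm\in\cN\text{ for all }c\in\cC\}\ .
\end{equation*}
\item All random variables take finitely many values, and $\HH$ denotes Shannon entropy.
\item A \emph{random line} is a $\Q^2$-valued random variable $G=(X,Y)$ such that $X$ is a function of $Y$. For a \emph{slope} $r\in\Q$ we write $G(r):=X+rY$.
\item A non-empty finite set $R\subset\Q$ has the \emph{sums-differences property} $\SD(\beta)$, if
\begin{equation}\label{eq:SD}
\HH(G\mid Z)\leqslant\beta\,\max_{r\in R}\HH(G(r)\mid Z)
\end{equation}
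for every random line $G$ and every random variable $Z$ on the same probability space. This is a conditional entropy version of the property studied in \cite{Bourgain,KT99,KT02}; for the use of entropy see also \cite{GR}.
\item A \emph{M\"obius map} is a non-constant quotient of two polynomials over $\Q$ of degree at most one.
\end{itemize}

\subsection{Preimages of sparse sets}

\begin{theorem}\label{theo:values}
Let $\delta>0$ and $0<\theta<1/\alpha$. There is $x_0=x_0(f,\delta,\theta)$ such that
\begin{equation*}
\#\{af(n)+bn:\ n\in\cN\}>x^\theta
\end{equation*}
for all $x\geqslant x_0$, all integers $a$ and $b\neq0$, and all sets $\cN\subseteq\N\cap[1,x]$ with $\#\cN\geqslant\delta x$.
\end{theorem}

For the sum of proper divisors this gives:

\begin{corollary}\label{coro:EGPS}
Fix $0<\theta<1/\alpha$.
\begin{compactenum}[a)]
\item As $x\to\infty$, we have $\#\{n\leqslant x: s(n)\in\cA\}=o(x)$, uniformly for all sets $\cA$ with $\#\cA\leqslant x^\theta$.
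\item If $\cA\subseteq\N$ and $\#(\cA\cap[1,x])=O(x^\theta)$, then $s^{-1}(\cA)$ has asymptotic density zero.
\item All but $o(x)$ of the integers $n\leqslant x$ satisfy $\#\{n'\leqslant x: s(n')=s(n)\}\leqslant x^{1-\theta}$.
\end{compactenum}
\end{corollary}
\noindent
Both results are proved in Section~\ref{sec:values}. In part c) one can take $1-\theta=0.4031$.

\begin{example}
The numbers $y^3+z^4$ with $y,z\in\N$ have counting function $O(x^{7/12})$, and the numbers $y^2+z^{11}$ have counting function $O(x^{13/22})$. Both exponents lie between $1/2$ and $1/\alpha$. So, for almost all $n$, the number $s(n)$ has neither form.
\end{example}

\begin{remark}
With the same proof, the corollary holds for $n-\varphi(n)$, for $n+\varphi(n)$ and for the abundance $\sigma(n)-2n$. Since \eqref{eq:f} imposes no condition at higher prime powers, it also holds for the sum of the proper unitary divisors.
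\end{remark}

\subsection{Multipliers of dense sets}

To exploit \eqref{eq:identity} we need one set of multipliers $c$ that works for many $m$, and whose slopes $\rho(c)$ satisfy a good inequality of type \eqref{eq:SD}. Given a sequence $x_i\to\infty$, call a sequence of sets $\cN_i\subseteq\N\cap[1,x_i]$ \emph{dense}, if $\limsup_{i\to\infty}\#\cN_i/x_i>0$.

\begin{theorem}\label{theo:multipliers}
Let $(\cN_i)_i$ be dense, and let $\beta>\alpha$. There is a finite set $\cC\subset\N$, on which $f$ does not vanish, such that
\begin{compactenum}[(i)]
\item the sequence $(\cN_i/\cC)_i$ is dense, and
\item the set $\rho(\cC)$ has the property $\SD(\beta)$.
\end{compactenum}
\end{theorem}
\noindent
The set $\cC$ is constructed in Section~\ref{sec:primes} as a product of arithmetic progressions of primes. The length of each progression is chosen after all earlier ones have been found. The only deep input is the theorem of Green and Tao \cite{GT}.

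\subsection{Sums and differences for products of slopes}

Katz and Tao \cite{KT02} obtained every exponent $\beta>\alpha$ for suitably chosen sets of slopes. We cannot choose our slopes freely. A progression of $L$ primes supplies slopes $\psi(1),\dots,\psi(L)$, where $\psi$ is a M\"obius map that we learn only after fixing $L$. In particular we have no control of the point $\psi^{-1}(\infty)$, which corresponds to the distinguished coordinate $Y$. The next theorem removes this difficulty, because its length $L$ does not depend on $\psi$. Put
\begin{equation*}
\Phi(\beta):=\frac{3\beta^2+2\beta-2}{\beta^2+3\beta-2}\qquad(\beta>1)\ .
\end{equation*}

\begin{theorem}\label{theo:product}
Let $\beta>1$ and $\varepsilon>0$. Suppose that the finite set $R\subset\Q\setminus\{0\}$ contains two disjoint sets $R_1,R_2$ with the property $\SD(\beta)$, and a point $r_0\notin R_1\cup R_2$. Then there is $L\geqslant2$ such that, for every M\"obius map $\psi$ which is finite and non-zero on $\{1,\dots,L\}$, the set $R\cdot\{\psi(1),\dots,\psi(L)\}$ has the property $\SD(\Phi(\beta)+\varepsilon)$.
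\end{theorem}

\begin{remark}
The proof, given in Section~\ref{sec:entropy}, adapts the ``advanced iteration'' of \cite[Section 4]{KT02}. The corners, the auxiliary forms $\mu$ and $\nu$, the pigeonhole argument over generations of slopes and the function $\Phi$ are all due to Katz and Tao. What we add is an arrangement of the corner in which only its two outer lines use the coordinate $Y$. All newly created slopes are then applied to the middle line, and they can be described in terms of the parameter of $\psi$ alone.
\end{remark}

\section{Entropy of random lines}\label{sec:entropy}

\subsection{Elementary properties of $\SD(\beta)$}

\begin{lemma}\label{lemma:basic}
\begin{compactenum}[a)]
\item Any set of two distinct slopes has the property $\SD(2)$.
\item If $R$ has the property $\SD(\beta)$, then so does each finite superset of $R$, and each set $\xi R$ with $\xi\in\Q\setminus\{0\}$.
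\item Suppose that $R$ has the property $\SD(\beta)$ with $\beta>1$, and let $\gamma:=\beta/(\beta-1)$. Then
\begin{equation*}
\HH(G\mid Z)\geqslant\gamma\,\min_{r\in R}\HH(G\mid G(r),Z)
\end{equation*}
for every random line $G$ and every random variable $Z$.
\end{compactenum}
\end{lemma}

\begin{proof}
a)\; If $r\neq r'$, then $G(r)$ and $G(r')$ determine $G$.\\
b)\; The claim on supersets is clear. For $\xi R$, apply \eqref{eq:SD} to the random line $(X,\xi Y)$.\\
c)\; Insert $\HH(G(r)\mid Z)=\HH(G\mid Z)-\HH(G\mid G(r),Z)$ into \eqref{eq:SD} and rearrange.
\end{proof}

\subsection{The choice of $L$}

In the rest of this section the hypotheses of Theorem~\ref{theo:product} are in force, and $\gamma:=\beta/(\beta-1)>1$. By Lemma~\ref{lemma:basic}b we may divide $R$ by $r_0$, so we assume that $r_0=1$.

Choose $\lambda\in\Q\setminus\{0\}$ such that the finite set
\begin{equation}\label{eq:W}
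W:=\left\{\lambda\,\frac{(r'-r)(r''-1)}{r'-1}:\ r'\in R_1,\ r,r''\in R_2\right\}
\end{equation}
does not contain $1$. It does not contain $0$ either, since $R_1$, $R_2$ and $\{1\}$ are pairwise disjoint. Fix an integer $M\geqslant1/\varepsilon$ and define finite subsets of $\Q$ by
\begin{equation*}
I_0:=\{0,1\},\qquad
I_{j+1}:=I_j\cup\left\{\frac{wt-t'}{w-1}:\ t,t'\in I_j,\ w\in W\right\},\qquad I:=I_M\ .
\end{equation*}
Let $L$ be the length of a rational arithmetic progression that contains $I$. So far, no M\"obius map has been involved.

Now let $\psi$ be as in the theorem. After an affine change of its variable, we may assume that $\psi$ is finite and non-zero on $I$, and it suffices to show that $R\cdot\psi(I)$ has the property $\SD(\Phi(\beta)+\varepsilon)$. Write $\psi=B/A$ with linearly independent polynomials $A,B$ of degree at most one. Neither of them vanishes on $I$. For $t\in I$ and $r\in R$ define linear forms on $\Q^2$ by
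\begin{equation*}
\ell_{t,r}(x,y):=A(t)\,x+rB(t)\,y\qquad\text{and}\qquad\ell_t:=\ell_{t,1}\ .
\end{equation*}
They have the following properties.
\begin{compactenum}[(L1)]
\item $\ell_{t,r}(G)=A(t)\,G(r\psi(t))$ for every random line $G$.
\item $\ell_{t,r}(x,y)=\ell_t(x,y)+(r-1)B(t)\,y$.
\item $\ell_t$ and $\ell_{t'}$ are linearly independent if $t\neq t'$, and so are $\ell_t$ and $\ell_{t,r}$ if $r\neq1$.
\item Let $j<M$, let $t,t'\in I_j$ be distinct, and let $w\in W$. Then $t'':=(wt-t')/(w-1)$ belongs to $I_{j+1}\setminus\{t'\}$, and $w\ell_t-\ell_{t'}=(w-1)\ell_{t''}$.
\end{compactenum}
The first three follow directly from the definitions. For (L4), note that $\ell_t$ is an affine function of $t$, and that $t''-t'=w(t-t')/(w-1)\neq0$.

\subsection{Neighbours and corners}

Fix a random line $G=(X,Y)$ and a random variable $Z$. We write $\HZ(U):=\HH(U\mid Z)$ and $\HZ(U\mid V):=\HH(U\mid V,Z)$, and we put
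\begin{equation*}
E:=\HZ(G),\qquad h:=\max_{t\in I,\ r\in R}\HZ(\ell_{t,r}(G))\ .
\end{equation*}
In view of (L1), our goal is the inequality $E\leqslant(\Phi(\beta)+\varepsilon)h$.

\begin{definition}
Let $t\in I$. A \emph{$t$-neighbour} of $G$ is a random variable $G'$, on an extension of the probability space, such that $G$ and $G'$ are independent and identically distributed conditionally on $(Z,\ell_t(G))$.
\end{definition}

The pair $(Z,G')$ has the same law as $(Z,G)$. In particular $G'$ is a random line, and the bound $h$ holds for its linear forms as well. Moreover,
\begin{equation}\label{eq:neighbour}
\ell_t(G')=\ell_t(G)\qquad\text{and}\qquad\HZ(G'\mid G)=\HZ(G\mid\ell_t(G))\geqslant E-h\ .
\end{equation}
For distinct $t,t'\in I$ and $r\in R_2$ let
\begin{equation*}
D(t,t',r):=\HZ\bigl(G,G'\mid\ell_{t'}(G),\,\ell_{t,r}(G')\bigr),\quad\text{where $G'$ is a $t$-neighbour of $G$.}
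\end{equation*}
This number does not depend on the choice of the neighbour, because the law of $(Z,G,G')$ does not. For $0\leqslant j\leqslant M$ let $D_j$ be the minimum of $D(t,t',r)$ over all distinct $t,t'\in I_j$ and all $r\in R_2$.

\begin{lemma}\label{lemma:D}
$h\geqslant D_0\geqslant D_1\geqslant\dots\geqslant D_M\geqslant\max\{0,\,2E-3h\}$.
\end{lemma}

\begin{proof}
The $D_j$ are non-negative, and they are non-increasing because the sets $I_j$ increase. By (L3), the three values $\ell_{t'}(G)$, $\ell_{t,r}(G')$ and $\ell_t(G)=\ell_t(G')$ determine $(G,G')$. Hence $D(t,t',r)\leqslant\HZ(\ell_t(G))\leqslant h$. On the other hand, \eqref{eq:neighbour} gives $D(t,t',r)\geqslant\HZ(G,G')-2h\geqslant2E-3h$.
\end{proof}

\begin{proposition}\label{prop:corner}
For $0\leqslant j<M$,
\begin{equation*}
h+D_j\geqslant\gamma^2D_{j+1}+\gamma\,(E-2h)\ .
\end{equation*}
\end{proposition}

\begin{proof}
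Choose distinct $t,t'\in I_j$ and $r\in R_2$ with $D(t,t',r)=D_j$. Let $G_1$ be a $t$-neighbour and $G_2=(X_2,Y_2)$ a $t'$-neighbour of $G$, chosen independently of each other conditionally on $(Z,G)$. We call $\Gamma:=(G_1,G,G_2)$ a \emph{corner}, and we put
\begin{equation*}
\mu:=\lambda\,\ell_{t,r}(G_1)+B(t')\,Y_2\ .
\end{equation*}
We shall bound $\HZ(\Gamma\mid\mu)$ from above and from below.
\\[2mm]
\emph{Step 1: The upper bound.}
The pair $(\mu,\ell_{t,r}(G_1))$ determines $Y_2$. Hence it determines the random line $G_2$, and with it $\ell_{t'}(G)=\ell_{t'}(G_2)$. Therefore
\begin{equation}\label{eq:upper}
\begin{split}
\HZ(\Gamma\mid\mu)
&\leqslant h+\HZ\bigl(\Gamma\mid\mu,\,\ell_{t,r}(G_1)\bigr)\\
&\leqslant h+\HZ\bigl(G,G_1\mid\ell_{t'}(G),\,\ell_{t,r}(G_1)\bigr)=h+D_j\ .
\end{split}
\end{equation}
In the same way, $(\mu,G_1)$ determines $G_2$, $\ell_{t'}(G)$ and $\ell_t(G)=\ell_t(G_1)$. So, by (L3),
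\begin{equation}\label{eq:determines}
(\mu,G_1)\text{ determines }\Gamma\ .
\end{equation}
\emph{Step 2: The hypothesis on $R_2$, applied to $G_2$.}
Fix $r'\in R_1$ and let $\kappa:=(r'-r)/(r'-1)\neq0$. By (L2) we have $\ell_{t,r}=(1-\kappa)\ell_{t,r'}+\kappa\ell_t$, so that
\begin{equation}\label{eq:mu-nu}
\mu=\lambda(1-\kappa)\,\ell_{t,r'}(G_1)+\nu,\qquad\text{where}\qquad\nu:=\lambda\kappa\,\ell_t(G)+B(t')\,Y_2\ .
\end{equation}
The pair $(\nu,G_2)$ determines $\ell_t(G)$ and $\ell_{t'}(G)$, and hence $G$.

Let $r''\in R_2$. The number $w:=\lambda\kappa(r''-1)$ belongs to the set $W$ from \eqref{eq:W}. With $t''$ as in (L4), it follows from (L2) and (L4) that
\begin{equation*}
(r''-1)\,\nu=w\,\ell_t(G)-\ell_{t'}(G)+\ell_{t',r''}(G_2)=(w-1)\,\ell_{t''}(G)+\ell_{t',r''}(G_2)\ .
\end{equation*}
Once $\ell_{t',r''}(G_2)$ is known, $\nu$ and $\ell_{t''}(G)$ thus determine each other. Consequently
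\begin{equation*}
\begin{split}
\HZ\bigl(G_2\mid\ell_{t',r''}(G_2),\,\nu\bigr)
&=\HZ\bigl(G,G_2\mid\ell_{t',r''}(G_2),\,\nu\bigr)\\
&=\HZ\bigl(G,G_2\mid\ell_{t''}(G),\,\ell_{t',r''}(G_2)\bigr)=D(t',t'',r'')\geqslant D_{j+1}\ .
\end{split}
\end{equation*}
This holds for all $r''\in R_2$, and the set $\psi(t')R_2$ has the property $\SD(\beta)$ by Lemma~\ref{lemma:basic}b. We apply Lemma~\ref{lemma:basic}c to this set, to the random line $G_2$ and to the conditioning variable $(Z,\nu)$. In view of (L1), the result is
\begin{equation}\label{eq:nu}
\HZ(G,G_2\mid\nu)=\HZ(G_2\mid\nu)\geqslant\gamma D_{j+1}\ .
\end{equation}
\emph{Step 3: The hypothesis on $R_1$, applied to $G_1$.}
Keep $r'$ and $\nu$ as in Step 2. Note that $\nu$ is a function of $(G,G_2)$, and that $\HZ(G_1\mid G,G_2)=\HZ(G_1\mid G)\geqslant E-h$ by conditional independence and \eqref{eq:neighbour}. Using \eqref{eq:determines} and \eqref{eq:mu-nu} in the first line and \eqref{eq:nu} in the last, we obtain
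\begin{equation*}
\begin{split}
\HZ\bigl(G_1\mid\ell_{t,r'}(G_1),\,\mu\bigr)
&=\HZ\bigl(\Gamma\mid\ell_{t,r'}(G_1),\,\nu\bigr)\\
&\geqslant\HZ(\Gamma\mid\nu)-h\\
&=\HZ(G,G_2\mid\nu)+\HZ(G_1\mid G,G_2)-h\\
&\geqslant\gamma D_{j+1}+E-2h\ .
\end{split}
\end{equation*}
This holds for all $r'\in R_1$, and $\mu$ does not depend on $r'$. Lemma~\ref{lemma:basic}c, now applied to the set $\psi(t)R_1$, the random line $G_1$ and the conditioning variable $(Z,\mu)$, yields
\begin{equation*}
\HZ(\Gamma\mid\mu)=\HZ(G_1\mid\mu)\geqslant\gamma\,(\gamma D_{j+1}+E-2h)\ .
\end{equation*}
Together with \eqref{eq:upper}, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:product}}

By Lemma~\ref{lemma:D} there is $j<M$ with $D_j\leqslant D_{j+1}+h/M$. For this $j$, Proposition~\ref{prop:corner} and Lemma~\ref{lemma:D} give
\begin{equation*}
\Bigl(1+\frac1M\Bigr)h\geqslant(\gamma^2-1)D_{j+1}+\gamma(E-2h)\geqslant(\gamma^2-1)(2E-3h)+\gamma(E-2h)\ ,
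\end{equation*}
that is,
\begin{equation*}
(2\gamma^2+\gamma-2)\,E\leqslant\Bigl(3\gamma^2+2\gamma-2+\frac1M\Bigr)h\ .
\end{equation*}
As $\gamma=\beta/(\beta-1)$, we have
\begin{equation*}
(\beta-1)^2(3\gamma^2+2\gamma-2)=3\beta^2+2\beta-2,\qquad(\beta-1)^2(2\gamma^2+\gamma-2)=\beta^2+3\beta-2\ .
\end{equation*}
Since $2\gamma^2+\gamma-2>1$ and $1/M\leqslant\varepsilon$, we conclude that $E\leqslant(\Phi(\beta)+\varepsilon)h$.\qed

\section{Dense sets and progressions of primes}\label{sec:primes}

\subsection{One progression of multipliers}

The theorem of Green and Tao \cite[Theorem 1.2]{GT} states that a set $\cP$ of primes with
\begin{equation*}
\limsup_{N\to\infty}\frac{\#(\cP\cap[1,N])}{\pi(N)}>0
\end{equation*}
contains arithmetic progressions of every finite length. Here and below, progressions have non-zero difference. We need the following standard finite form.

\begin{lemma}\label{lemma:GT}
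Let $\eta>0$ and $L\geqslant2$. If $P$ is sufficiently large, then each set that comprises a proportion at least $\eta$ of the primes in $(P,2P]$ contains a progression of length $L$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $\cP_k\subset(P_k,2P_k]$ with $P_{k+1}\geqslant4P_k$. By the prime number theorem, their union has positive upper density relative to the primes. So it contains a progression $p_0<p_1<\dots<p_L$. As $p_{j+1}<2p_j$ for $1\leqslant j<L$, the terms $p_1,\dots,p_L$ all lie in the same $\cP_k$, a contradiction.
\end{proof}

The next proof begins by using the variance of the number of prime factors to split off one prime, as in the work of K\'atai \cite{Katai}.

\begin{proposition}\label{prop:progression}
Let $(\cN_i)_i$ be dense, let $L\geqslant2$ and $P_0>0$. There is a progression $\cD$ of $L$ primes, all larger than $P_0$, such that $(\cN_i/\cD)_i$ is dense.
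\end{proposition}

\begin{proof}
After passing to a subsequence, we have $\#\cN_i\geqslant\delta x_i$ for some $\delta>0$ and all $i$. Choose $J\in\N$ such that $2^J\geqslant P_0$ and such that Lemma~\ref{lemma:GT}, with $\eta=\delta/32$, applies to all $P\geqslant2^J$. Then choose an integer $K>J$ so large that the set $\cQ$ of primes in $(2^J,2^K]$ satisfies
\begin{equation*}
\Lambda:=\sum_{p\in\cQ}\frac1p\Bigl(1-\frac1p\Bigr)>\frac8\delta\ .
\end{equation*}

Write $p\parallel n$ if $p\mid n$ and $p^2\nmid n$, and let $\omega(n):=\#\{p\in\cQ:p\parallel n\}$. If $n$ is uniformly distributed modulo $\prod_{p\in\cQ}p^2$, the events $p\parallel n$ are independent by the Chinese Remainder Theorem. So $\omega$ has mean $\Lambda$ and variance at most $\Lambda$. By Chebyshev's inequality, the periodic set $\{n:\omega(n)<\Lambda/2\}$ has density at most $4/\Lambda<\delta/2$. For all large $i$, therefore,
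\begin{equation*}
\sum_{p\in\cQ}\#\{n\in\cN_i:p\parallel n\}=\sum_{n\in\cN_i}\omega(n)\geqslant\frac{\delta x_i}{2}\cdot\frac\Lambda2\geqslant\frac{\delta x_i}{8}\sum_{p\in\cQ}\frac1p\ .
\end{equation*}

Fix such an $i$. There is $P\in\{2^J,2^{J+1},\dots,2^{K-1}\}$ for which the inequality between the two outer terms remains true when $\cQ$ is replaced by the set $\cP$ of primes in $(P,2P]$. Put $\cP_m:=\{p\in\cP: p\nmid m,\ pm\in\cN_i\}$. Then
\begin{equation*}
\sum_{m\leqslant x_i/P}\#\cP_m=\sum_{p\in\cP}\#\{n\in\cN_i:p\parallel n\}\geqslant\frac{\delta}{16}\cdot\frac{x_i}{P}\cdot\#\cP\ .
\end{equation*}
Hence $\#\cP_m\geqslant\frac{\delta}{32}\#\cP$ for at least $\delta x_i/(32P)$ integers $m$. For each of them, $\cP_m$ contains a progression of length $L$ by Lemma~\ref{lemma:GT}. There are at most $4^K$ such progressions in $\cQ$, so one of them, say $\cD_i$, satisfies
\begin{equation*}
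\#(\cN_i/\cD_i)\geqslant\frac{\delta x_i}{32\cdot8^K}\ .
\end{equation*}
As $K$ does not depend on $i$, some progression $\cD$ equals $\cD_i$ for infinitely many $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:multipliers}}

Call a non-empty finite set $\cC\subset\N$ \emph{admissible}, if $f$ does not vanish on $\cC$ and $(\cN_i/\cC)_i$ is dense. The set $\{1\}$ is admissible.

\begin{lemma}\label{lemma:extension}
Let $\cC$ be admissible and $L\geqslant2$. There are a M\"obius map $\psi$, finite and non-zero on $\{1,\dots,L\}$, and an admissible set $\cC'$ such that $\rho(\cC')=\rho(\cC)\cdot\{\psi(1),\dots,\psi(L)\}$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:progression} to the sequence $(\cN_i/\cC)_i$, with $P_0$ larger than $|v|$ and than all elements of $\cC$. Write the resulting progression as $\cD=\{q_0+jq:1\leqslant j\leqslant L\}$, and let $\cC':=\cC\cD$. We have $(\cN_i/\cC)/\cD\subseteq\cN_i/\cC'$, so $(\cN_i/\cC')_i$ is dense.

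A prime $p\in\cD$ divides neither $v$ nor any $c\in\cC$. Hence $f(cp)=f(c)(up+v)\neq0$ and $\rho(cp)=\rho(c)\rho(p)$. Finally, $\rho(q_0+jq)=\psi(j)$ for $1\leqslant j\leqslant L$, where
\begin{equation*}
\psi(t):=\frac{q_0+tq}{u(q_0+tq)+v}\ .
\end{equation*}
This is a M\"obius map, because $qv\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:multipliers}]
Let $\beta^*$ be the infimum of all $\beta>1$ such that $\rho(\cC)$ has the property $\SD(\beta)$ for some admissible $\cC$. We must show that $\beta^*\leqslant\alpha$. Lemma~\ref{lemma:extension}, with $\cC=\{1\}$ and $L=2$, and Lemma~\ref{lemma:basic}a show that $\beta^*\leqslant2$.

Suppose that $\beta^*>\alpha$. For $\beta>\alpha$ we have
\begin{equation*}
\beta-\Phi(\beta)=\frac{\beta^3-4\beta+2}{\beta^2+3\beta-2}>0\ .
\end{equation*}
By continuity there are $\beta>\beta^*$ and $\varepsilon>0$ with $1<\Phi(\beta)+\varepsilon<\beta^*$. Choose an admissible set $\cC$ such that $S:=\rho(\cC)$ has the property $\SD(\beta)$.

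Lemma~\ref{lemma:extension} provides an admissible set $\cC'$ with $R:=\rho(\cC')=S\,\Xi$, where $\Xi$ consists of $2(\#S)^2+1$ distinct non-zero rationals. For a given $\xi\in\Xi$, at most $(\#S)^2$ numbers $\xi'$ satisfy $\xi S\cap\xi'S\neq\emptyset$. So we can choose $\xi_0,\xi_1,\xi_2\in\Xi$, one after the other, such that the sets $\xi_0S$, $\xi_1S$ and $\xi_2S$ are pairwise disjoint. By Lemma~\ref{lemma:basic}b, the set $R$ satisfies the hypotheses of Theorem~\ref{theo:product} with $R_1=\xi_1S$, $R_2=\xi_2S$ and any $r_0\in\xi_0S$.

Let $L$ be the length given by that theorem, and apply Lemma~\ref{lemma:extension} to $\cC'$ and $L$. Whichever M\"obius map arises, we obtain an admissible set $\cC''$ such that $\rho(\cC'')$ has the property $\SD(\Phi(\beta)+\varepsilon)$. This contradicts the definition of $\beta^*$.
\end{proof}

\section{Values on dense sets and preimages of sparse sets}\label{sec:values}

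\subsection{Proof of Theorem~\ref{theo:values}}

Suppose that the assertion fails. Then there are $x_i\to\infty$, integers $a_i$ and $b_i\neq0$, and sets $\cN_i\subseteq\N\cap[1,x_i]$ with $\#\cN_i\geqslant\delta x_i$, such that
\begin{equation*}
\cA_i:=\{a_if(n)+b_in:\ n\in\cN_i\}
\end{equation*}
has at most $x_i^\theta$ elements. Choose $\beta$ with $\alpha<\beta<1/\theta$, and let $\cC$ be the set from Theorem~\ref{theo:multipliers}. There is $\delta'>0$ such that $\#(\cN_i/\cC)\geqslant\delta'x_i$ for infinitely many $i$.

For such an $i$, let $m$ be uniformly distributed on $\cN_i/\cC$, and put $G:=(a_if(m),\,b_im)$. The second coordinate determines $m$. So $G$ is a random line, and $\HH(G)\geqslant\log(\delta'x_i)$. Each $c\in\cC$ is coprime to $m$ and satisfies $cm\in\cN_i$, whence
\begin{equation*}
f(c)\,G(\rho(c))=a_if(c)f(m)+b_icm=a_if(cm)+b_icm\in\cA_i\ .
\end{equation*}
Thus $\HH(G(\rho(c)))\leqslant\log\#\cA_i\leqslant\theta\log x_i$. Now \eqref{eq:SD}, with constant $Z$, gives
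\begin{equation*}
\log(\delta'x_i)\leqslant\beta\theta\log x_i\ .
\end{equation*}
As $\beta\theta<1$, this is false for large $i$.\qed

\subsection{Proof of Corollary~\ref{coro:EGPS}}

a)\; Let $\delta>0$, and apply Theorem~\ref{theo:values} with $f=\sigma$, $a=1$ and $b=-1$. On the set $\cN=\{n\leqslant x:s(n)\in\cA\}$ the function $s$ takes at most $x^\theta$ values. Hence $\#\cN<\delta x$ for $x\geqslant x_0(\sigma,\delta,\theta)$.\\
b)\; For $n\leqslant x$ we have $s(n)=n\sum_{d\mid n,\,d>1}1/d\leqslant x\log x$. Choose $\theta'$ with $\theta<\theta'<1/\alpha$. For large $x$, the set $\cA\cap[1,x\log x]$ has at most $x^{\theta'}$ elements, so a) applies.\\
c)\; At most $x^\theta$ values are taken by $s$ more than $x^{1-\theta}$ times on $[1,x]$. Apply a) to the set of these values.\qed

\subsection{The limits of the method}

Applied to uniform distributions, \eqref{eq:SD} gives the sums-differences inequality for finite sets considered in \cite{KT02}. Replacing $\alpha$ by a smaller number in Theorem~\ref{theo:multipliers} would therefore also improve the exponent of Katz and Tao for the arithmetic Kakeya problem.

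\begin{question}
Does Theorem~\ref{theo:multipliers} hold for every $\beta>1$? By the proofs in this section, a positive answer would extend Corollary~\ref{coro:EGPS} to all $\theta<1$.
\end{question}

\end{document}
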